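# Generic uniqueness and nondegeneracy in Hartree–Fock theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Take any molecule and add to its potential a generic smooth function supported in an arbitrarily small ball. We prove that every Hartree–Fock solution with negative orbital energies is then nondegenerate, and that two such solutions with equal energy differ by a symmetry. In particular, the ground state of a neutral molecule or positive ion is unique and nondegenerate up to symmetry. We deduce that the level-shifting, optimal damping and gradient algorithms generically converge at a geometric rate. The main tool is a rigidity theorem: if the Taylor coefficients of the potential at one point are algebraically independent, then every polynomial relation among the orbitals follows from linear ones.

## 1. Introduction

### 1.1 Previous results

Levitt [15] proved convergence of several algorithms for the discretized Hartree–Fock (HF) equations. His rate is geometric if the limit is nondegenerate and only algebraic otherwise. He asked why geometric convergence is what one observes, and noted that this is tied to the open problem of local uniqueness. To our knowledge, the best previous results are the following.

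* **Existence.** With $N$ electrons and nuclear charge $Z>N-1$ there is a ground state (Lieb–Simon [17]), and there are infinitely many solutions (Lions [18] for $Z\ge N$, Lewin [16]). See [14] for a survey.
* **Uniqueness.** Griesemer and Hantsch [13] proved uniqueness for closed-shell atoms with $Z\gg N$, for instance $Z\ge35$ when $N=2$. Their argument is perturbative and does not reach neutral systems.
* **Structure.** Ashida [2, 3] proved that critical values do not accumulate below the ionization threshold, and that each critical level there is a finite union of compact real-analytic spaces. This allows continuous families of solutions and degenerate solutions.
* **Algorithms.** Cancès and Le Bris [7, 8] proved that successive differences of the level-shifting and optimal damping iterates tend to zero. Convergence of the optimal damping iterates was left open in [15]. Ashida [4] extended Levitt's theorem on the Roothaan iteration to the continuum.

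Nondegeneracy is an assumption in the known geometric convergence rates and error estimates, such as [6, 9, 19]. We prove that it holds generically, together with uniqueness. The perturbations are local and spin-independent, and the interaction is not assumed small.

### 1.2 Setting

Fix $N\ge2$. Let $\mu\ge0$ be a nuclear charge distribution of total charge $Z$, consisting of finitely many point charges and a smooth compactly supported part. Either part may be absent. Put $V_0=-\mu*|x|^{-1}$, and let $\Omega$ be $\mathbb R^3$ with the point charges removed.

Fix any open ball $B$ with centre $x_0$ and $\bar B\subset\Omega$. Let $\mathcal V$ be the Fréchet space of real smooth functions supported in $\bar B$. We consider the potentials
$$V=V_0+w,\qquad w\in\mathcal V .$$
Adding $w$ amounts to replacing $\mu$ by $\mu+\Delta w/4\pi$. So if one nucleus has finite size and contains $B$, we are only varying the charge distribution inside that nucleus.

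Let $\mathbb E=\mathbb C^{2\times N}$, with real inner product $\langle a,b\rangle=\operatorname{Re}\operatorname{tr}a^*b$. A state is a map $\Phi\in H^1(\mathbb R^3;\mathbb E)$ with $\int\Phi^*\Phi=I$. Its columns are the spin-orbitals. It defines a projector $D$ with kernel $D(x,y)=\Phi(x)\Phi(y)^*$ and a density $\rho=|\Phi|^2$. With $h=-\frac12\Delta+V$, its energy is
$$E=\operatorname{Tr}hD+\frac12\iint\frac{\rho(x)\rho(y)-|D(x,y)|^2}{|x-y|}\,dx\,dy=\operatorname{Tr}hD+\tfrac12\operatorname{Tr}G(D)D .$$
The Fock operator is $F(D)=h+G(D)$. We write $I_n$ for the infimum of the energy with $n$ electrons.

A *solution* is a critical point of $E$. It satisfies $F(D)\Phi=\Phi\Lambda$ for a Hermitian matrix $\Lambda$, whose eigenvalues are the orbital energies. It is *bound* if $\Lambda<0$. It is *nondegenerate* if the kernel of the Hessian of $E$ on the manifold of rank-$N$ projectors consists only of the infinitesimal spin rotations $[\alpha,D]$, $\alpha\in\mathfrak u(2)$.

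Two states are *equivalent* if their projectors are related by a composition of the following operations.

* **(S1)** A spin rotation $D\mapsto gDg^*$ with $g\in U(2)$, or complex conjugation $D\mapsto\bar D$.
* **(S2)** If $D=\operatorname{diag}(D_\uparrow,D_\downarrow)$, complex conjugation of one block.
* **(S3)** If $N=2$ and $\Phi$ takes values in the quaternions $\mathbb H=\mathbb R\cdot SU(2)$, the map $\Phi(x)\mapsto\Phi(x)^*$.

These operations preserve the density, and they preserve the energy for every $V$. No perturbation can therefore separate equivalent states.

Call $\mathcal N\subset\mathcal V$ *negligible* if, for every dense linear subspace $\mathcal V_0\subset\mathcal V$, it is covered by countably many closed sets $C$ with the following property: for some $v\in\mathcal V_0$, the set $\{t:w+tv\in C\}$ is Lebesgue-null for all $w$.

Countable unions of negligible sets are negligible. A negligible set is meagre. It is also null for every Gaussian measure of full support: take $\mathcal V_0$ to be the Cameron–Martin space, and use Fubini's theorem and quasi-invariance.

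### 1.3 Results

**Theorem 1.** *There is a negligible set $\mathcal N\subset\mathcal V$ such that, for every $w\notin\mathcal N$:*

*(a) every bound solution is nondegenerate;*

*(b) any two bound solutions with the same energy are equivalent.*

This also covers restricted models. In the *real spinless* model of [15], $\Phi$ is real and its second row is zero. In the *real closed-shell* model (RHF), $D=\operatorname{diag}(d,d)$ with $d$ real.

**Corollary 2.** *Let $w\notin\mathcal N$.*

*(i) For each $\delta>0$ there are, up to spin rotations, only finitely many solutions $D$ with $\Lambda\le-\delta$. These include all solutions of energy at most $I_{N-1}-\delta$.*

*(ii) If $Z>N-1$, the ground state exists, is nondegenerate, and is unique up to equivalence.*

*(iii) In the real spinless and real RHF models, every bound critical point has an invertible Hessian, and distinct ones have distinct energies. If $Z>N-1$, the real spinless model has exactly one ground-state projector.*

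Let $\mathcal K$ be the set of operators $0\le D\le1$ with trace $N$ and finite kinetic energy. Put $\langle\nabla\rangle=(1-\Delta)^{1/2}$ and $\|A\|_*=\|\langle\nabla\rangle A\langle\nabla\rangle\|_1$, where $\|\cdot\|_1$ is the trace norm. We consider two algorithms, without discretization.

* **Level shifting.** $D_0\in\mathcal K$ is a projector with $E(D_0)<I_{N-1}$. Then $D_{k+1}$ is the spectral projector for the $N$ lowest eigenvalues of $F(D_k)-bD_k$. The shift $b$ is fixed and sufficiently large, depending on $V$ and $D_0$.
* **Optimal damping (ODA).** $D_0\in\mathcal K$, and $P_k$ is the spectral projector for the $N$ lowest eigenvalues of $F(D_k)$. Then $D_{k+1}$ minimizes $E$ on the segment $[D_k,P_k]$. As in [4, 7, 15] we assume *uniform well-posedness*: these eigenvalues exist and are separated from the rest of the spectrum by some $\gamma>0$ independent of $k$.

**Theorem 3.** *(a) For every $w\in\mathcal V$, including $w=0$, both algorithms converge in $\|\cdot\|_*$ to a bound solution $D_\infty$.*

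*(b) If $w\notin\mathcal N$, every such sequence satisfies $\|D_k-D_\infty\|_*\le C\nu^k$ for some $C$ and some $\nu<1$.*

*(c) Let $w\notin\mathcal N$ and $\delta>0$. Let $S_n\subset H^1(\mathbb R^3;\mathbb R)$ be finite-dimensional spaces whose orthogonal projections converge strongly to the identity. For all large $n$, every Galerkin solution in $S_n\otimes\mathbb E$ with $\Lambda\le-\delta$ is nondegenerate. In the real spinless model, the gradient algorithm of [15] then converges geometrically from every initial state of energy at most $I_{N-1}-\delta$, where $I_{N-1}$ is computed in that model.*

**Scope.** Theorem 1 says nothing about one prescribed potential. In particular, we do not prove it for generic positions of point nuclei alone. The constants in Theorem 3 are not effective, and $D_\infty$ need not be the ground state.

### 1.4 Method

Transversality arguments in the style of Smale and Uhlenbeck [22, 23] only see the density, because $w$ couples only to the density. Generically, they show that two solutions of equal energy have equal densities on $B$, and that a null vector of the Hessian does not change the density on $B$.

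Each of these is a single quadratic relation among many orbitals. The difficulty is to exclude such relations, and Theorem 4 below does this. For linear eigenvalue problems, generic independence of products of eigenfunctions is known [12, 20, 21]. Our argument is local and algebraic, and it applies to all solutions of a nonlinear system at once.

Symmetry-breaking null vectors can leave the density unchanged automatically. They require a further second-order argument, given in Section 6.

## 2. Analytic preliminaries

Let $X=H^2(\mathbb R^3;\mathbb E)\times\mathrm{Herm}_N$ and $Y=L^2(\mathbb R^3;\mathbb E)\times\mathrm{Herm}_N$, as real Hilbert spaces. Put
$$R(\Phi,\Psi)=|x|^{-1}*\big(\langle\Phi,\Psi\rangle I-\tfrac12(\Phi^*\Psi+\Psi^*\Phi)\big).$$
Then $R(\Phi,\Phi)\ge0$, and Hardy's inequality gives $\|R(\Phi,\Psi)\|_\infty\le C\|\Phi\|_{L^2}\|\Psi\|_{H^1}$.

For $u=(\Phi,\Lambda)\in X$ define
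$$\mathcal L(u)=E(\Phi)-\operatorname{tr}\Lambda\Big(\int\Phi^*\Phi-I\Big),\qquad
\mathcal F(u)=\Big(h\Phi+\Phi m,\ \tfrac12\big(I-\textstyle\int\Phi^*\Phi\big)\Big),$$
where $m=R(\Phi,\Phi)-\Lambda$. The map $\mathcal F:X\to Y$ is a continuous polynomial, and $d\mathcal L=2\langle\mathcal F,\cdot\rangle_Y$. Its zeros are the solutions. Its derivative $L=\mathcal F'(u)$ is symmetric in $Y$ and is given by
$$L(\Psi,\Gamma)=\Big(h\Psi+\Psi m+\Phi m_1,\ -\tfrac12\textstyle\int(\Phi^*\Psi+\Psi^*\Phi)\Big),\qquad m_1=2R(\Phi,\Psi)-\Gamma .$$

Suppose $\Lambda<0$. The operator $(\Psi,\Gamma)\mapsto(-\frac12\Delta\Psi-\Psi\Lambda,\Gamma)$ is an isomorphism $X\to Y$ and is coercive on $H^1\times\mathrm{Herm}_N$. In both settings $L$ is a compact perturbation of it. Indeed, $V$ and $R(\Phi,\Phi)$ are locally square-integrable and vanish at infinity. Also, $\Psi_n\rightharpoonup0$ in $H^1$ implies $R(\Phi,\Psi_n)\to0$ pointwise and boundedly. Thus $L$ is Fredholm of index zero, and
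$$\operatorname{ran}L=(\ker L)^\perp.$$

At a solution, elements of $\ker L$ are called *Jacobi fields*. Solutions and Jacobi fields are smooth on $\Omega$ by elliptic regularity.

The group $U(2)\times U(N)$ acts by $(\Phi,\Lambda)\mapsto(g\Phi U^*,U\Lambda U^*)$ and preserves $\mathcal L$. A Jacobi field is *trivial* if it is tangent to the orbit. Since $\Psi$ determines $\Gamma$, this means that $\Psi=\alpha\Phi+\Phi\beta$ with $\alpha,\beta$ anti-Hermitian. The constrained Hessian of $E$ is the restriction of the Hessian of $\mathcal L$ to the tangent space of the constraint. Hence a solution is nondegenerate exactly when all its Jacobi fields are trivial.

For a rank-$N$ projector $D$ and a unit vector $f\in\operatorname{ran}D$, Koopmans' identity gives
$$\langle f,F(D)f\rangle=E(D)-E(D-|f\rangle\langle f|)\le E(D)-I_{N-1}.\tag{1}$$

We need the following standard compactness statement (compare [16, 18]).

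**Lemma 2.1.** *Let $u_n=(\Phi_n,\Lambda_n)$ be bounded in $H^1\times\mathrm{Herm}_N$, with $\int\Phi_n^*\Phi_n=I$ and $\Lambda_n\le-\delta<0$. Suppose that $\mathcal F(u_n)\to0$ in $H^{-1}$, or that $u_n$ is a Galerkin solution for $S_n$. Then a subsequence converges in $H^1\times\mathrm{Herm}_N$ to a bound solution. If $\mathcal F(u_n)\to0$ in $Y$, it converges in $X$.*

*Proof.* Pass to a subsequence with $\Phi_n\rightharpoonup\Phi$ and $\Lambda_n\to\Lambda$. Let $\hat\Phi_n=\Phi$, or in the Galerkin case let $\hat\Phi_n$ be the projection of $\Phi$. Put $e_n=\Phi_n-\hat\Phi_n\rightharpoonup0$ and $A_n\Psi=h\Psi+\Psi(R(\Phi_n,\Phi_n)-\Lambda_n)$.

By hypothesis $\langle A_n\Phi_n,e_n\rangle\to0$. Also $\langle A_n\hat\Phi_n,e_n\rangle\to0$, since $R(\Phi_n,\Phi_n)$ is uniformly bounded and $\int|\Phi||e_n|\to0$. Therefore
$$\tfrac12\|\nabla e_n\|^2+\delta\|e_n\|^2\le\langle A_ne_n,e_n\rangle-\int V|e_n|^2\to0 .$$
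The limit is a solution. The last assertion follows from the equation for $\Delta\Phi_n$ and Hardy's inequality. ∎

## 3. Generic solutions can be continued to first order

**Lemma 3.1.** *Let $\mathcal X,\mathcal Y$ be separable Hilbert spaces, let $O\subset\mathcal X$ be open, and let $H:O\times L^\infty(\mathbb R^3)\to\mathcal Y$ be smooth. Assume that $\partial_zH$ has finite-dimensional kernel and closed range at each zero $(z,w)\in O\times\mathcal V$. Then, for $w$ outside a negligible set, every zero $(z,w)$ has the following property: for each $v\in\mathcal V$ there is $\dot z$ with*
$$\partial_zH\,\dot z+\partial_wH\,v=0.$$

*Proof.* Fix a dense subspace $\mathcal V_0$. Let $\Sigma_d$ be the set of zeros at which the property fails and $\dim\ker\partial_zH=d$.

Fix a point of $\Sigma_d$. Since the range is closed, there is $v\in\mathcal V_0$ with $y=\partial_wH\,v\notin\operatorname{ran}\partial_zH$ at this point. Let $\pi$ be the orthogonal projection onto $\operatorname{ran}\partial_zH\oplus\mathbb Ry$. The map
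$$(\dot z,\dot t)\mapsto\pi(\partial_zH\,\dot z+\dot t\,\partial_wH\,v)$$
is onto $\operatorname{ran}\pi$, with $d$-dimensional kernel. This remains true on an open neighbourhood $U$ of the point. So for each $w$,
$$M_w=\{(z,t):(z,w+tv)\in U,\ \pi H(z,w+tv)=0\}$$
is a smooth $d$-dimensional manifold.

At a point of $M_w$ where $\dim\ker\partial_zH\ge d$, the tangent space contains $\ker\partial_zH\times\{0\}$ and hence equals it. Such a point is critical for the function $t$ on $M_w$. By Sard's theorem, the corresponding values of $t$ form a null set.

Take a small closed neighbourhood $U'\subset U$. Let $C$ be the projection to $\mathcal V$ of
$$\{(z,w)\in U':H=0,\ \dim\ker\partial_zH\ge d\}.$$
This last set is closed, by upper semicontinuity of the kernel dimension. We have shown that $C$ meets each line parallel to $v$ in a null set.

The set $C$ is also closed. Let $\pi_0$ project onto the kernel at the chosen point. There $(\partial_zH,\pi_0)$ is bounded below, so any two zeros in $U'$ satisfy
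$$\|z-\tilde z\|\le\mathrm{const}\,\big(\|\pi_0(z-\tilde z)\|+\|w-\tilde w\|_\infty\big).$$
As $\pi_0$ has finite rank, any sequence of zeros in $U'$ whose parameters converge has a convergent subsequence.

By the Lindelöf property, countably many such neighbourhoods cover $\bigcup_d\Sigma_d$. ∎

Call $V$ *free* at $x_0$ if the numbers $\partial^\alpha V(x_0)$, $\alpha\in\mathbb N^3$, are algebraically independent over $\mathbb Q$.

**Lemma 3.2.** *The set of $w$ for which $V_0+w$ is not free at $x_0$ is negligible.*

*Proof.* There are countably many nonconstant rational polynomials $p$ in finitely many derivatives at $x_0$. Every finite jet is attained in $\mathcal V$. So some $v\in\mathcal V_0$ is not a zero of the top homogeneous part of $p$. The closed set $\{w:p(V_0+w)=0\}$ then meets each line parallel to $v$ in a finite set. ∎

## 4. The rigidity theorem

**Theorem 4.** *Let $\Omega\subset\mathbb R^3$ be open and connected, and let $V\in C^\infty(\Omega;\mathbb R)$ be free at $x_0\in\Omega$. Let $\varphi:\Omega\to\mathbb R^n$ and $M:\Omega\to\mathbb R^{n\times n}$ be smooth and satisfy*
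$$\Delta\varphi=V\varphi+M\varphi,\qquad\Delta M=q(\varphi),\tag{2}$$
*where $q$ is a polynomial map. Put $W=\operatorname{span}\varphi(\Omega)$. Then:*

*(a) every polynomial $r$ with $r(\varphi)=0$ near $x_0$ vanishes on $W$;*

*(b) $M(x)W\subset W$ and $q(a)W\subset W$ for all $x\in\Omega$ and $a\in W$.*

Take $x_0=0$. We first work with Taylor series, in $\mathcal O=\mathbb C[[x_1,x_2,x_3]]$. Let $W_0\subset\mathbb R^n$ be the span of the Taylor coefficients of $\varphi$.

**Proposition 4.1.** *If $r$ is a polynomial and $r(\varphi,M)=0$ in $\mathcal O$, then $r(a,M)=0$ in $\mathcal O$ for all $a\in W_0$.*

*Proof.* Write $u=(\varphi,M)\in\mathcal O^p$. Let $J(\varphi,M)=(\varphi,0)$ and $b=Ju$. System (2) has the form $\Delta u=f(u)+Vb$ with $f$ polynomial. Its linearization is
$$P=\Delta-f'(u)-VJ .$$

**Step 1: the formal response to a plane wave.** Let $\xi=(\xi_1,\xi_2,\xi_3)$ be indeterminates, and put $\xi^2=\xi\cdot\xi$. A *symbol* is a formal sum $\sum_{j\le j_0}\sigma_j$, where $\sigma_j\in\mathcal O[\xi,1/\xi^2]$ is homogeneous of degree $j$ in $\xi$.

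A differential operator $K=\sum c_\alpha\partial^\alpha$ with coefficients in $\mathcal O$ acts on symbols by $K_\xi=\sum c_\alpha(\partial+\xi)^\alpha$. This is conjugation by $e^{\xi\cdot x}$, so it respects composition. If $K$ is scalar and nonzero, then $K_\xi$ is injective. Indeed, it multiplies the leading term by the principal symbol of $K$, in an integral domain.

We have $P_\xi=\xi^2+2\xi\cdot\partial+P$. So $P_\xi\sigma=b$ has the solution
$$\sigma=\sum_{j\ge0}\frac{s_j}{(\xi^2)^{j+1}},\qquad s_{-1}=0,\quad s_0=b,\quad s_j=-2(\xi\cdot\partial)s_{j-1}-\xi^2Ps_{j-2}.$$
Here $s_j$ is a homogeneous polynomial of degree $j$ in $\xi$. Call $\zeta\in\mathbb C^3\setminus\{0\}$ *null* if $\zeta\cdot\zeta=0$. The recursion gives
$$s_j|_{\xi=\zeta}=(-2\zeta\cdot\partial)^jb\qquad\text{for null }\zeta.\tag{3}$$

**Step 2: every linearized relation annihilates $\sigma$.** Let $\mathcal R$ be a polynomial in $u$ and its derivatives, with constant complex coefficients, such that $\mathcal R(u)=0$. Let $K$ be its linearization at $u$, which is a row of $p$ differential operators. We claim that
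$$K_\xi\sigma=0.\tag{4}$$

First, there are a scalar operator $Q_0\ne0$ and a row $Q$ of operators, with coefficients in $\mathcal O$, such that
$$Q_0K=QP.$$
This is Ore's counting argument. Over the fraction field of $\mathcal O$, the pairs $(Q_0,Q)$ of order at most $k$ form a vector space of dimension $(p+1)\binom{k+3}3$. The linear map $(Q_0,Q)\mapsto Q_0K-QP$ takes values in a space of dimension $p\binom{k+s+3}3$, with $s$ fixed. For large $k$ it has a nonzero kernel, and we clear denominators. We have $Q_0\neq0$, because $QP=0$ forces $Q=0$ on comparing principal symbols.

Next we differentiate with respect to $V$, using derivations of the field $\mathbb C$. The coefficients of $f$ and $\mathcal R$ generate a finitely generated field $\Bbbk$. Choose a finite set $\mathcal T$ of Taylor coefficients of $V$ that minimizes the transcendence degree of $\Bbbk(\mathcal T)$ over $\mathbb Q(\mathcal T)$. Since $V$ is free, additivity of transcendence degrees shows that its remaining coefficients are algebraically independent over $\Bbbk(\mathcal T)$.

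In characteristic zero, a derivation can be prescribed arbitrarily on a transcendence basis. So there is an integer $k_0$ with the following property. For every $v\in x_1^{k_0}\mathcal O$, some derivation $\mathfrak d$ of $\mathbb C$ vanishes on $\Bbbk$ and satisfies $\mathfrak dV=v$, where $\mathfrak d$ acts on series coefficient by coefficient.

This action is a derivation of $\mathcal O$ that commutes with the partial derivatives. Applying it to the equation for $u$ and to $\mathcal R(u)=0$ gives
$$P(\mathfrak du)=vb,\qquad K(\mathfrak du)=0 .$$
Hence $Q(vb)=0$ for all $v\in x_1^{k_0}\mathcal O$. A differential operator that vanishes on $x_1^{k_0}\mathcal O$ is zero. So the operator $v\mapsto Q(vb)$ is zero, and $Q_\xi b=0$. Therefore
$$(Q_0)_\xi K_\xi\sigma=Q_\xi P_\xi\sigma=Q_\xi b=0,$$
and (4) follows by injectivity.

**Step 3: one null direction.** Let $\ell=r'(u)$, a row vector over $\mathcal O$. Applying (4) to $r(u)=0$ gives $\ell s_j=0$ for all $j$. By (3), for every null $\eta$,
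$$r'(u)\,(\eta\cdot\partial)^jJu=0\qquad(j\ge0).\tag{5}$$

**Step 4: a second null direction.** Fix a null $\eta$. Each identity (5) is itself a relation to which Step 2 applies. With $B_i=\ell\,(\eta\cdot\partial)^iJ\sigma$, we obtain
$$r''(u)[\sigma,(\eta\cdot\partial)^jb]+\sum_{i=0}^j\binom ji(\eta\cdot\xi)^{j-i}B_i=0 .$$
The first term and all the $B_i$ contain only negative degrees in $\xi$. Let $B_{i,k}$ be the component of $B_i$ of degree $-k$.

Fix $s\ge0$. For $j\ge s$, take the component of degree $j-s$ and divide by $(\eta\cdot\xi)^{j-s}$:
$$\sum_{i=0}^s\binom ji(\eta\cdot\xi)^{s-i}B_{i,s-i}=0\qquad\text{for all }j\ge s .$$
The binomial coefficients are linearly independent polynomials in $j$. So each $B_{i,s-i}$ vanishes. As $s$ is arbitrary, $B_i=0$ for every $i$.

Thus $\ell(\eta\cdot\partial)^iJs_j=0$ for all $i,j$. Using (3) and $Jb=b$, we get
$$\ell\,(\eta\cdot\partial)^i(\zeta\cdot\partial)^jb=0\qquad\text{for all null }\eta,\zeta\text{ and all }i,j .$$

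**Step 5: conclusion.** Every nonzero $y\in\mathbb R^3$ is a sum of two null vectors, namely $\frac12(y\pm iy')$ with $y'\perp y$ and $|y'|=|y|$. Hence $\ell(y\cdot\partial)^kb=0$ for all $y$ and $k$. It follows that $\ell\,\partial^\alpha b=0$ for all $\alpha$.

The formal Taylor identity
$$\partial^\alpha b(0)=\sum_\beta\frac{(-x)^\beta}{\beta!}\,\partial^{\alpha+\beta}b(x)$$
now gives $\ell(x)\,\partial^\alpha b(0)=0$. In other words, for each $a\in W_0$, the derivative of $r$ in the direction $(a,0)$ is again a polynomial that vanishes on $u$.

Iterating, we get $r(\varphi+a,M)=0$ for all $a\in W_0$. This is a polynomial identity in $a$, so it also holds for $a\in W_0\otimes\mathcal O$. Since $\varphi\in W_0\otimes\mathcal O$, we may replace $a$ by $a-\varphi$. ∎

*Proof of Theorem 4.* Let $\Pi$ be the orthogonal projection onto $W_0$, and let $S=1-\Pi$.

In $\mathcal O$ we have $S\varphi=0$, hence $SM\varphi=0$ by (2). Proposition 4.1 gives $SM\Pi=0$ in $\mathcal O$. Applying $\Delta$ gives $Sq(\varphi)\Pi=0$. A second use of Proposition 4.1 gives $Sq(a)\Pi=0$ for all $a\in W_0$.

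Now consider the smooth function $y=(S\varphi,SM\Pi)$ on $\Omega$. It vanishes to infinite order at $x_0$, and
$$\Delta(S\varphi)=VS\varphi+(SM\Pi)\varphi+SM(S\varphi),\qquad\Delta(SM\Pi)=S\big(q(\varphi)-q(\Pi\varphi)\big)\Pi .$$
So $|\Delta y|\le C|y|$ locally. By Aronszajn's unique continuation theorem [1], a vector-valued function with these two properties vanishes on a connected domain. Hence $y\equiv0$.

Thus $W=W_0$ and (b) holds. Proposition 4.1 gives (a). ∎

## 5. The linear algebra of spin

This section identifies the linear symmetries of the exchange term. It is related to Fukutome's classification of HF states [11].

Call a real subspace $W\subset\mathbb E$ *admissible* if $ab^*b\in W$ for all $a,b\in W$, and $I\in\operatorname{span}\{b^*b:b\in W\}$.

**Proposition 5.1.** *Let $W$ be admissible.*

*(a) Let $T:W\to\tilde W$ be a real-linear isometry onto an admissible space, with $T(ab^*b)=(Ta)(Tb)^*(Tb)$. Then every $W$-valued state $\Phi$ is equivalent to $T\Phi$.*

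*(b) Let $A:W\to\mathbb E$ be real-linear, with*
$$A(ab^*b)=(Aa)b^*b+a\big((Ab)^*b+b^*Ab\big).\tag{6}$$
*Then $Aa=\alpha a+a\beta$ for some anti-Hermitian matrices $\alpha,\beta$.*

*Proof.* Let $\mathcal A\subset M_N(\mathbb C)$ be the real algebra generated by the matrices $b^*b$, $b\in W$. It contains $I$ and all $b^*c+c^*b$ with $b,c\in W$. It is closed under adjoints, hence semisimple. Moreover $W\mathcal A\subset W$, and $Wm=0$ implies $m=0$ for any $m\in M_N(\mathbb C)$.

Let $p_j$ be the minimal central projections of $\mathcal A$. If $b\in Wp_i$ and $c\in Wp_j$ with $i\ne j$, then
$$b^*c=p_i(b^*c+c^*b)p_j=0,\qquad bc^*=0.$$
So different blocks $Wp_j$ have orthogonal nonzero ranges in $\mathbb C^2$, and there are at most two blocks. Call a block *scalar* if $p_j\mathcal A=\mathbb Rp_j$.

We use the following fact three times.

> (∗) Let $\omega:W\times W\to M_N(\mathbb C)$ take anti-Hermitian values and satisfy $\omega(b,cm)=\omega(b,c)m$ for $m\in\mathcal A$. Then its values commute with $\mathcal A$, and $\omega(b,c)p_j=0$ for each non-scalar block.

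To prove it, write $\omega=\omega(b,c)$. Both $\omega$ and $\omega m$ are anti-Hermitian, so $\omega m=m^*\omega$. Thus $\omega$ commutes with the Hermitian generators of $\mathcal A$, hence with $\mathcal A$, and $\omega(m-m^*)=0$. The annihilator of $\omega$ in the simple algebra $p_j\mathcal A$ is an ideal. If this ideal is zero, every element of $p_j\mathcal A$ is Hermitian. The algebra is then commutative with real spectrum, and so equals $\mathbb Rp_j$. This proves (∗).

Scalar blocks occur in only two ways.

* **There are two blocks.** Each has a one-dimensional range in $\mathbb C^2$. In a scalar block $b^*b\in\mathbb Rp_j$, so $p_j$ has rank one. Hence the block is $\mathbb Re$ or $\mathbb Ce$ for a rank-one partial isometry $e$.
* **The exceptional case $\mathcal A=\mathbb RI$.** Every element of $W$ is a multiple of an isometry $\mathbb C^N\to\mathbb C^2$, so $N=2$. Multiplying on the right by a unitary matrix, we may assume $I\in W$. Any $\mathsf j\in W$ orthogonal to $I$ is then anti-Hermitian with scalar square, so it lies in $i\mathbb RI\cup\mathfrak{su}(2)$. Hence $W\subset\mathbb CI$ or $W\subset\mathbb H$.

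**Proof of (a).** The rule $T(am)=(Ta)\theta(m)$ defines a $*$-isomorphism $\theta$ from $\mathcal A$ onto the corresponding algebra of $\tilde W$, with $\theta(b^*b)=(Tb)^*Tb$.

Outside the exceptional case, we claim that
$$ab^*c\in W,\qquad T(ab^*c)=(Ta)(Tb)^*(Tc)\qquad(a,b,c\in W).\tag{7}$$
It suffices to take $a,b,c$ in one block. Let $\mathcal E$ be the orthogonal projection of $M_N(\mathbb C)$ onto $\mathcal A$. It commutes with adjoints and with multiplication by elements of $\mathcal A$. Apply (∗) on $W$ and on $\tilde W$, respectively, to
$$b^*c-\mathcal E(b^*c)\qquad\text{and}\qquad(Tb)^*Tc-\theta(\mathcal E(b^*c)).$$
On a non-scalar block this gives $b^*c\in\mathcal A$ and $(Tb)^*Tc=\theta(b^*c)$, which imply (7). On a scalar block, $T$ has the form $ze\mapsto z\tilde e$ or $ze\mapsto\bar z\tilde e$, and (7) is immediate.

Given (7), the real span $\mathcal B$ of the matrices $ab^*$ is a $*$-subalgebra of $M_2(\mathbb C)$. Define $\eta(ab^*)=(Ta)(Tb)^*$. This is well defined: if $\sum a_ib_i^*=0$, then $k=\sum(Ta_i)(Tb_i)^*$ annihilates $\tilde W$, so $kk^*=0$.

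The map $\eta$ is a $*$-homomorphism. It preserves $\operatorname{Re}\operatorname{tr}$, because $T$ is an isometry. Let $\iota$ be the inclusion of $\mathcal B$ in $M_2(\mathbb C)$. The $*$-representations $\iota\oplus\bar\iota$ and $\eta\oplus\bar\eta$ have the same dimension and character, so they are unitarily equivalent. There are two cases.

* If $\iota$ is irreducible, then $\eta\cong\iota$ or $\eta\cong\bar\iota$.
* If $\iota\cong\chi_1\oplus\chi_2$, then $\eta\cong\chi_1'\oplus\chi_2'$ with $\chi_i'\in\{\chi_i,\bar\chi_i\}$.

The projector of $T\Phi$ has kernel $\eta(D(x,y))$. It is therefore obtained from $D$ by (S1) and (S2).

In the exceptional case, multiply $\Phi$ and $T\Phi$ on the right by unitary matrices so that $I\in W$ and $TI=I$. If $\dim W\le2$, then $T$ is a $*$-isomorphism between copies of $\mathbb R$ or $\mathbb C$. So (7) holds and we conclude as above. Otherwise $W,\tilde W\subset\mathbb H$, and $T$ extends to an orthogonal map of $\mathbb H$ fixing $I$. Such a map is $a\mapsto gag^*$ or $a\mapsto ga^*g^*$ with $g\in SU(2)$. These are covered by (S1) and (S3).

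**Proof of (b).** By (6), the rule $A(am)=(Aa)m+a\,\delta(m)$ defines a derivation $\delta:\mathcal A\to M_N(\mathbb C)$. It satisfies $\delta(b^*b)=(Ab)^*b+b^*Ab$, and hence $\delta(m^*)=\delta(m)^*$.

A derivation from a finite-dimensional semisimple real algebra into a bimodule is inner. So $\delta(m)=m\beta-\beta m$, and we may replace $\beta$ by its anti-Hermitian part. Subtract the map $a\mapsto a\beta$ from $A$. Now $\delta=0$, so $A$ is $\mathcal A$-linear.

Put
$$\omega(b,c)=(Ab)^*c+b^*Ac.$$
Then $\omega(b,b)=0$ and $\omega(b,c)^*=\omega(c,b)$. So the values of $\omega$ are anti-Hermitian, and (∗) applies.

Outside the exceptional case, $\omega=0$. By (∗), it vanishes between different blocks and on non-scalar blocks. On $\mathbb Re$ it vanishes by antisymmetry. On $\mathbb Ce$, write $e^*Ae=\lambda p_j$ and $(ie)^*A(ie)=\lambda'p_j$, where $\lambda,\lambda'$ are imaginary. Then $\omega(e,ie)=i(\bar\lambda+\lambda')p_j$ is both Hermitian and anti-Hermitian, hence zero.

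If the ranges of the elements of $W$ span $\mathbb C^2$, define
$$\alpha\Big(\sum b_iv_i\Big)=\sum(Ab_i)v_i\qquad(b_i\in W,\ v_i\in\mathbb C^N).$$
Since $\omega=0$, this is well defined and anti-Hermitian, and $Ac=\alpha c$.

If the ranges span a line, there is a single non-scalar block, so $b^*c\in\mathcal A$ for all $b,c\in W$. Fix $b\in W$ with $|b|=1$. Then $bb^*$ projects onto the line, and $Ac=A(bb^*c)=\alpha_0c$ with $\alpha_0=(Ab)b^*$. Since $b^*Ab$ is anti-Hermitian, so is $\alpha=\alpha_0-\alpha_0^*(1-bb^*)$, and again $Ac=\alpha c$.

In the exceptional case, assume $I\in W$. The matrix $AI$ is anti-Hermitian. Subtracting left multiplication by it, we may assume $AI=0$. Let $\mathsf j\in W$ be orthogonal to $I$. Then $A\mathsf j=\omega(I,\mathsf j)$ is anti-Hermitian, and it anticommutes with $\mathsf j$ because $\omega(\mathsf j,\mathsf j)=0$.

If $W\subset\mathbb CI$, this gives $A=0$. If $W\subset\mathbb H$, it gives $A\mathsf j\in\mathfrak{su}(2)$ and $A\mathsf j\perp\mathsf j$. Then $A$ on $W\cap\mathfrak{su}(2)$ extends to a skew-symmetric map of $\mathfrak{su}(2)$. Every such map has the form $a\mapsto\alpha a-a\alpha$ with $\alpha\in\mathfrak{su}(2)$. ∎

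## 6. Proof of Theorem 1

Consider the following two systems, on the open sets where $\Lambda<0$ and $\tilde\Lambda<0$:
$$H_1(u,\tilde u;w)=\big(\mathcal F(u),\ \mathcal F(\tilde u),\ \mathcal L(u)-\mathcal L(\tilde u)\big),$$
$$H_2(u,\psi,S;w)=\big(\mathcal F(u),\ \mathcal F'(u)\psi,\ S\Phi\big).$$
Here $u,\tilde u,\psi\in X$ and $S\in\operatorname{End}_{\mathbb R}(\mathbb E)$, and $S\Phi$ is regarded as an element of $L^2$.

In each system the first two components have a Fredholm derivative. So the full derivative has finite-dimensional kernel and closed range, and Lemma 3.1 applies. Let $\mathcal N$ be the union of the two resulting exceptional sets and the set in Lemma 3.2. Fix $w\notin\mathcal N$.

On $\Omega$, a solution satisfies
$$\Delta\Phi=2V\Phi+2\Phi m,\qquad\Delta m=-4\pi\big(|\Phi|^2I-\Phi^*\Phi\big).\tag{8}$$
This has the form (2), with the free potential $2V$. By Theorem 4(b) and $\int\Phi^*\Phi=I$, the space $W=\operatorname{span}_{\mathbb R}\Phi(\Omega)$ is admissible. Moreover $Wm(x)\subset W$ for all $x\in\Omega$.

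### Proof of (b)

Let $u,\tilde u$ be bound solutions of equal energy. At solutions $d\mathcal L=0$. So the last component of the linearization of $H_1$ gives $\int v(\rho-\tilde\rho)=0$ for all $v\in\mathcal V$. Hence $|\Phi|^2=|\tilde\Phi|^2$ on $B$.

Apply Theorem 4 to $\varphi=(\Phi,\tilde\Phi)$. By part (a), $|a|=|\tilde a|$ for every $(a,\tilde a)$ in the span of its values. This span is therefore the graph of an isometry $T$ from $W$ onto $\tilde W=\operatorname{span}_{\mathbb R}\tilde\Phi(\Omega)$, and $\tilde\Phi=T\Phi$.

By part (b),
$$T\big(a(|b|^2I-b^*b)\big)=(Ta)\big(|Tb|^2I-(Tb)^*Tb\big).$$
Since $|Tb|=|b|$, Proposition 5.1(a) applies, and the two solutions are equivalent. ∎

This argument also proves a statement of Hohenberg–Kohn type: *if $V$ is free at $x_0$, any two solutions whose densities agree near $x_0$ are equivalent.*

### Proof of (a)

Let $u$ be a bound solution. Let $S$ be the orthogonal projection of $\mathbb E$ onto $W^\perp$. For any Jacobi field $\psi=(\Psi,\Gamma)$, the triple $(u,\psi,S)$ is a zero of $H_2$. So for every $v\in\mathcal V$ there are $\dot u=(\dot\Phi,\dot\Lambda)$, $\dot\psi$ and $\dot S$ with
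$$L\dot u=-(v\Phi,0),\qquad L\dot\psi+\mathcal F''(u)[\dot u,\psi]+(v\Psi,0)=0,\qquad S\dot\Phi=-\dot S\Phi.\tag{9}$$
Pairing the first equation with $\psi$ shows that
$$\langle\Phi(x),\Psi(x)\rangle=0\quad\text{on }B,\quad\text{for every Jacobi field.}\tag{10}$$

A Jacobi field satisfies
$$\Delta\Psi=2V\Psi+2\Psi m+2\Phi m_1,\qquad\Delta m_1=-4\pi\big(2\langle\Phi,\Psi\rangle I-\Phi^*\Psi-\Psi^*\Phi\big).\tag{11}$$
Together, (8) and (11) form a system of type (2) for $(\Phi,\Psi)$. Let $W_\Psi$ be the span of the values of this pair. By (10) and Theorem 4(a),
$$\langle a,b\rangle=0\qquad\text{for all }(a,b)\in W_\Psi.\tag{12}$$

**Step 1: a Jacobi field with $\Psi=A\Phi$, for a constant real-linear map $A$, is trivial.** In this case $W_\Psi$ is the graph of $A|_W$. Theorem 4(b) says that, for $a,b\in W$,
$$A\big(a(|b|^2I-b^*b)\big)=(Aa)(|b|^2I-b^*b)+a\big(2\langle b,Ab\rangle I-b^*Ab-(Ab)^*b\big).$$
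By (12), $\langle b,Ab\rangle=0$. So this is (6), and Proposition 5.1(b) applies.

**Step 2: a Jacobi field with $\Psi$ taking values in $W$ is trivial.** Suppose $(0,b)\in W_\Psi$. Polarizing (12) gives $\langle a,b\rangle=0$ for all $a\in W$. Since $b\in W$, we get $b=0$. So $W_\Psi$ is a graph over $W$, and Step 1 applies.

**Step 3: splitting $L$.** Let $\mathcal J=\{k\in\mathrm{Herm}_N:Wk\subset W\}$. This space contains $I$, all $m(x)$, and all $b^*c+c^*b$ with $b,c\in W$. Let $\Pi$ be the orthogonal projection of $Y$ onto $L^2(\mathbb R^3;W)\times\mathcal J$. It preserves $X$.

The formula for $L$ shows that $L(\Pi X)\subset\Pi Y$. As $L$ is symmetric, it commutes with $\Pi$. Two consequences follow.

* For each $\kappa\in\ker L$, the field $\Pi\kappa$ is a trivial Jacobi field, by Step 2.
* In (9), $(1-\Pi)\dot u$ is a Jacobi field with first component $-\dot S\Phi$. It is trivial by Step 1.

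**Step 4: a second-order relation.** Fix any Jacobi field $\psi=(\Psi,\Gamma)$, and put
$$c=\mathcal F''(u)[\psi,\psi]=\Big(2\Psi m_1+2\Phi R(\Psi,\Psi),\ -\textstyle\int\Psi^*\Psi\Big).$$
The trilinear form $\langle\mathcal F''(u)[\cdot,\cdot],\cdot\rangle$ is symmetric, because $\mathcal F$ is a gradient.

We have $\langle c,\tau\rangle=0$ for every trivial Jacobi field $\tau$. To see this, let $g_t$ be a one-parameter group of symmetries generating $\tau$. Differentiate $\mathcal F'(g_tu)g_t\psi=0$ at $t=0$ and pair the result with $\psi$.

By Step 3, $\langle\Pi c,\kappa\rangle=\langle c,\Pi\kappa\rangle=0$ for all $\kappa\in\ker L$. So there is $\chi=(\Xi,\Theta)\in X$ with
$$L\chi=-\Pi c .$$
Pair the second equation of (9) with $\psi$, and use that $(1-\Pi)\dot u$ is trivial:
$$-\int v|\Psi|^2=\langle c,\dot u\rangle=\langle\Pi c,\dot u\rangle=-\langle\chi,L\dot u\rangle=\int v\,\langle\Xi,\Phi\rangle .$$
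This holds for all $v\in\mathcal V$, and $\chi$ does not depend on $v$. Hence
$$|\Psi|^2+\langle\Xi,\Phi\rangle=0\quad\text{on }B.\tag{13}$$

**Step 5: conclusion.** The function $\Xi$ is smooth on $\Omega$ and satisfies
$$\Delta\Xi=2V\Xi+2\Xi m+2\Phi\big(2R(\Phi,\Xi)-\Theta\big)+4(1-S)\big(\Psi m_1+\Phi R(\Psi,\Psi)\big).$$
The Laplacian of each of $m$, $m_1$, $R(\Phi,\Xi)$ and $R(\Psi,\Psi)$ is a quadratic polynomial in $(\Phi,\Psi,\Xi)$. So this triple solves a system of type (2).

By (13) and Theorem 4(a), $|b|^2+\langle e,a\rangle=0$ for every $(a,b,e)$ in the span of its values. On that span, $a=0$ therefore implies $b=0$. Thus $\Psi=A\Phi$ for a constant linear map $A$, and $\psi$ is trivial by Step 1. ∎

## 7. Proof of Corollary 2

Let $u$ be close in $X$ to the orbit of a nondegenerate bound solution. Let $u_*$ be a nearest point of this compact orbit. Then $u-u_*$ is orthogonal in $X$ to $\ker\mathcal F'(u_*)$. The Fredholm property and Taylor's formula give
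$$\|u-u_*\|_X\le C\|\mathcal F(u)\|_Y,\qquad|\mathcal L(u)-\mathcal L(u_*)|\le C\|\mathcal F(u)\|_Y^2.\tag{14}$$

**(i)** Testing the equation with $\Phi$ shows that the solutions with $\Lambda\le-\delta$ are bounded in $H^1\times\mathrm{Herm}_N$. By Lemma 2.1 they form a compact subset of $X$. By (14) their orbits are isolated, hence finite in number. The last assertion follows from (1).

**(ii)** By Theorem 1 it suffices to show that minimizers exist and are bound. We recall the classical argument [17, 18], since $V$ is not purely Coulombic.

Set $I_0=0$, and suppose that $D'$ is a minimizer for $n-1$ electrons, where $n\le N$. Take an $n$-dimensional space of smooth radial functions supported in $1<|x|<2$, with a fixed spin, and dilate it by a large factor $r$. By Newton's theorem, its unit vectors satisfy
$$\langle f,F(D')f\rangle\le Cr^{-2}-\frac{Z-n+1}{2r}<0 .$$
One of them is orthogonal to $\operatorname{ran}D'$, so $I_n<I_{n-1}$.

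Ekeland's principle gives a minimizing sequence with $\mathcal F(u_k)\to0$ in $H^{-1}$, where $\Lambda_k=\int\Phi_k^*F(D_k)\Phi_k$. By (1), eventually $\Lambda_k\le-\delta$ for some $\delta>0$. Lemma 2.1, which holds for any number of electrons, gives a minimizer. By (1), all minimizers are bound.

**(iii)** Each restricted model is obtained by restricting $\mathcal L$ to a linear subspace of $X$, which $\mathcal F$ maps into its closure in $Y$. So its solutions and Jacobi fields are solutions and Jacobi fields of the full model.

In both models $D$ is determined by the kernel $\operatorname{Re}\operatorname{tr}_{\mathbb C^2}D(x,y)$. This kernel is unchanged by (S1)–(S3), and its variation along a trivial Jacobi field is zero. So Theorem 1 gives the first two assertions. The existence proof in (ii) applies unchanged to the real spinless model. ∎

## 8. Proof of Theorem 3

### 8.1 A common estimate for both algorithms

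Write $\|\cdot\|_2$ for the Hilbert–Schmidt norm. Hardy's inequality, applied to a singular value decomposition of $\langle\nabla\rangle A$, gives
$$\|G(A)\|\le4\|\langle\nabla\rangle A\|_1\le4\|A\|_*.\tag{15}$$
For $D\in\mathcal K$ we have $G(D)\ge0$ and $F(D)\ge\frac14\langle\nabla\rangle^2-C$. Sublevel sets of $E$ in $\mathcal K$ are bounded in $\|\cdot\|_*$.

We use a standard gap estimate (compare [5]). Let $H$ be self-adjoint with $|H|\ge c\langle\nabla\rangle^2$. Suppose that $P=\mathbf 1(H<0)$ has rank $N$ and $\|\langle\nabla\rangle P\|_2\le C$. For $D\in\mathcal K$ put
$$A=D-P,\qquad A'=(1-P)D(1-P)+P(1-D)P .$$
Direct computation gives $A^2\le A'$, $A=A'+AP+PA$ and $\operatorname{Tr}HA=\operatorname{Tr}|H|A'$. Hence
$$\operatorname{Tr}|H|A^2\le\operatorname{Tr}HA,\qquad\|A\|_*\le C\big(\operatorname{Tr}HA+\sqrt{\operatorname{Tr}HA}\,\big).\tag{16}$$

For level shifting, put $P_k=D_{k+1}$. For both algorithms put
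$$A_k=D_k-P_k,\qquad g_k=\operatorname{Tr}F(D_k)A_k,\qquad d_k=E(D_k)-E(D_{k+1}).$$
Then
$$E(D_k-tA_k)=E(D_k)-tg_k+\tfrac12t^2\operatorname{Tr}G(A_k)A_k.\tag{17}$$
We claim that
$$\|A_k\|_*^2\le Cg_k\le C'd_k.\tag{18}$$

*ODA.* The energy is non-increasing, so $D_k$ is bounded. The essential spectrum of $F(D_k)$ is $[0,\infty)$, so its $N$ lowest eigenvalues are at most $-\gamma$. Hence $P_k$ and $g_k$ are bounded too.

Let $H=F(D_k)-\mu_k$, where $\mu_k$ is the midpoint of the gap. The bounds $|H|\ge\gamma/2$ and $|H|\ge H\ge\frac14\langle\nabla\rangle^2-C$ give $|H|\ge c\langle\nabla\rangle^2$. Since $\operatorname{Tr}HA_k=g_k$, (16) gives $\|A_k\|_*^2\le Cg_k$. Then (15) and (17) give
$$d_k\ge\max_{0\le t\le1}(t-Ct^2)g_k\ge cg_k .$$

*Level shifting.* Assume inductively that $E(D_k)\le E(D_0)$, and let $H=F(D_k)-bD_k+b/2$. The form of $H$ is at most $C-b/2$ on $\operatorname{ran}D_k$ and at least $b/2-C$ on its orthogonal complement. By min–max, for large $b$ the operator $H$ has exactly $N$ negative eigenvalues, and $|H|\ge b/4$.

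Also $H\ge\frac14\langle\nabla\rangle^2-C-b/2$. Combining the two bounds gives $|H|\ge\frac1{20}(\langle\nabla\rangle^2+b)$. Since $\operatorname{Tr}D_kA_k\ge0$,
$$g_k\ge\operatorname{Tr}HA_k\ge\tfrac1{20}\big(\|\langle\nabla\rangle A_k\|_2^2+b\|A_k\|_2^2\big).$$
As $A_k$ has rank at most $2N$, (15) gives, for large $b$,
$$|\operatorname{Tr}G(A_k)A_k|\le8N\|\langle\nabla\rangle A_k\|_2\|A_k\|_2\le g_k .$$
So $d_k\ge g_k/2$. This closes the induction, and (18) follows from (16).

Now let $\Phi_k$ be an orthonormal basis of $\operatorname{ran}P_k$. Put $\Lambda_k=\int\Phi_k^*F(P_k)\Phi_k$ and $u_k=(\Phi_k,\Lambda_k)\in X$. In both algorithms $P_k$ commutes with $H$, so
$$\|\mathcal F(u_k)\|_Y=\|(1-P_k)F(P_k)P_k\|_2\le C\|A_k\|_* .$$
Together with (17) and (18), this yields
$$\|D_k-P_k\|_*^2+\|D_{k+1}-D_k\|_*^2+|E(D_k)-\mathcal L(u_k)|+\|\mathcal F(u_k)\|_Y^2\le Cd_k.\tag{19}$$

### 8.2 Proof of (a) and (b)

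The energies decrease to a limit $E_\infty$. Put $\varepsilon_k=E(D_k)-E_\infty$, so that $d_k=\varepsilon_k-\varepsilon_{k+1}\to0$.

Eventually $\Lambda_k\le-\delta$ for some $\delta>0$. For level shifting this follows from (1). For ODA it follows from the gap and from $\|F(P_k)-F(D_k)\|\to0$. By Lemma 2.1, $u_k$ therefore approaches in $X$ a compact set of bound solutions of energy $E_\infty$.

Suppose $w\notin\mathcal N$. Then (14) and (19) give
$$\varepsilon_k\le C(\varepsilon_k-\varepsilon_{k+1})$$
for large $k$. So $\varepsilon_k$ decays geometrically, and so does $\|D_{k+1}-D_k\|_*\le C\sqrt{\varepsilon_k}$. This proves (b).

For general $w$ we follow the method of [4, 15] and use the Łojasiewicz–Simon inequality [10]. It applies because the gradient $\mathcal F:X\to Y$ is analytic and $\mathcal F'(u_*)$ is Fredholm of index zero at each bound solution $u_*$. It states that, near $u_*$,
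$$|\mathcal L(u)-\mathcal L(u_*)|^{1-\theta}\le C\|\mathcal F(u)\|_Y\qquad\text{for some }\theta\in(0,\tfrac12].$$
By compactness and (19), $\varepsilon_k^{1-\theta}\le C\sqrt{d_k}$ for large $k$, with a single $\theta$.

If some $\varepsilon_k=0$, the sequence is constant from then on. Otherwise concavity gives
$$\varepsilon_k^\theta-\varepsilon_{k+1}^\theta\ge\theta\,d_k\,\varepsilon_k^{\theta-1}\ge c\sqrt{d_k}\ge c'\|D_{k+1}-D_k\|_* .$$
So $D_k$ is a Cauchy sequence. By (19), $P_k$ has the same limit, which is therefore a bound solution. This proves (a).

### 8.3 Proof of (c)

Suppose there are degenerate Galerkin solutions $u_n$ with $\Lambda_n\le-\delta$ for infinitely many $n$. They are bounded, as in Corollary 2(i). By Lemma 2.1, a subsequence converges in $H^1\times\mathrm{Herm}_N$ to a bound solution $u$.

Let $d$ be the dimension of the orbit of $u$, and let $L=\mathcal F'(u)$. By Theorem 1, $\dim\ker L=d$. Orbit dimension is lower semicontinuous. So for large $n$ the kernel of the discrete linearization at $u_n$ has dimension at least $d+1$.

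Let $\psi_n$ lie in these kernels and converge weakly to $\psi$ in $H^1\times\mathrm{Herm}_N$. The forms of $\mathcal F'(u_n)$ converge in norm to the form of $L$. Hence $L\psi=0$ and $\langle L(\psi_n-\psi),\psi_n-\psi\rangle\to0$. Since $L$ is coercive up to a compact perturbation, $\psi_n\to\psi$ strongly.

Applying this to orthonormal families of size $d+1$ gives $\dim\ker L\ge d+1$, a contradiction.

As in Corollary 2(iii), the real spinless discrete Hessian is then invertible at every critical point with $\Lambda\le-\delta$. By [15, Theorem 4.1], the gradient algorithm, with the step size required there, decreases the energy and converges to a critical point. By (1), the limit satisfies $\Lambda\le-\delta$. Its Łojasiewicz exponent is therefore $1/2$, and [15, Theorem 4.2] gives the geometric rate. ∎
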